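\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Sbox}{{\mathcal S}}
\newcommand{\Tbox}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\svec}{{\boldsymbol s}}
\newcommand{\tvec}{{\boldsymbol t}}
\newcommand{\wvec}{{\boldsymbol w}}
\newcommand{\Svec}{{\boldsymbol S}}
\newcommand{\Tvec}{{\boldsymbol T}}
\newcommand{\oo}{\tilde{o}}
\newcommand{\Os}{O^{*}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert_1}
\newcommand{\stevent}{\Svec=\svec\wedge\Tvec=\tvec}

\begin{document}

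\title{Degree sequences of random digraphs and\\
bipartite graphs without enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McKay and Skerman proved that the degrees of a dense random bipartite
graph or loop-free digraph are closely modelled by conditioned binomial
variables. Their proof rests on asymptotic enumeration formulas obtained
by high-dimensional complex integration. We give a short elementary proof
that uses no enumeration formula.

Shuffling two rows of the adjacency matrix shows that the logarithm of the
ratio between the true and model probabilities has a small Lipschitz
constant. Azuma's inequality then shows that the ratio is close to~1
almost everywhere. We obtain relative error $O(n^{-b})$ for every
$b<\frac12$, in a range of parameters that contains the original one.
\end{abstract}

{\small\noindent\textbf{Keywords.} degree sequence, random bipartite graph,
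random digraph, binary matrix, switching, concentration.}

\section{Introduction}\label{s:intro}

Take a uniformly random $m\times n$ binary matrix with a given number of
ones. Its row sums have a multivariate hypergeometric distribution, and so
do its column sums. McKay and Skerman~\cite{MS} showed that for dense,
roughly square matrices these two vectors are almost independent: outside
a set of extremely small probability, each joint probability is asymptotic
to the product of its marginals. They proved matching results when the
entries are independent and when the column sums are prescribed. Our
purpose is to prove all of these results directly, using only Stirling's
formula and the inequalities of Hoeffding and Azuma.

Two cases will be handled together. In the \emph{bipartite case}, all $mn$
cells of the matrix are \emph{allowed} to contain a one. In the
\emph{digraph case}, $m=n$ and only the off-diagonal cells are allowed, so
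the matrix describes a loop-free digraph. ``Matrix'' will always mean a
binary matrix whose ones lie in allowed cells. Let $n'$ and $m'$ be the
numbers of allowed cells in a row and in a column, and let $N=mn'=m'n$.
Rows are indexed by $i,j,l$ and columns by~$v$.

The row sums of a random matrix are $\Svec=(S_1,\ldots,S_m)$, its column
sums are $\Tvec=(T_1,\ldots,T_n)$, and $K=\sum_i S_i$. In graph terms,
$(\Svec,\Tvec)$ is the degree sequence and $K$ is the number of edges. We
write $G(\svec,\tvec)$ for the number of matrices with row sums $\svec$
and column sums~$\tvec$, and put $q=1-p$.

\subsection{Historical notes}\label{s:historical}

Binomial models for degree sequences were introduced for ordinary graphs
by McKay and Wormald~\cite{MW}. The bipartite and directed versions
in~\cite{MS} are deduced from asymptotic formulas for $G(\svec,\tvec)$ due
to Canfield, Greenhill and McKay~\cite{CGM} and to Greenhill and
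McKay~\cite{GM}. Most of the difficulty lies in those formulas, each of
which requires a long saddle-point analysis of an $(m{+}n)$-dimensional
integral. Other analytic treatments are given by Barvinok and
Hartigan~\cite{BH} and by Isaev and McKay~\cite{IM}.

The work closest to ours is that of Liebenau and Wormald~\cite{LW1,LW2}.
They estimate the ratio of the counts for two neighbouring degree
sequences, and recover the counts themselves from the fact that
probabilities sum to~1. We borrow this plan. Their ratios come from a
fixed-point analysis of a system of recurrences, for densities below a
small constant; for higher densities \cite{LW2} appeals to~\cite{MS}. The
switching that relates neighbouring sequences is well known. It is used
together with common neighbourhoods by Burstein and Rubin~\cite{BR} for
sparse enumeration, and in~\cite{canon} to prove a monotonicity property.

Resampling two rows while the others are held fixed is also a known device.
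It occurs in sampling algorithms~\cite{Verhelst} and, under the name
\emph{shuffling}, in the work of Cook~\cite{Cook1} and Litvak
et~al.~\cite{LLTTY} on regular digraphs. Concentration of codegrees in
regular digraphs was proved by another method in~\cite{Cook2}. Finally, we
apply a concentration inequality to a function that is Lipschitz only on a
likely set by first extending it with McShane's formula~\cite{McShane}, as
was done by Combes~\cite{Combes}.

The simplification here has two sources. First, neighbouring ratios are
needed only to accuracy about $n^{-3/2}$. This is too crude for
multiplying ratios along a path, since typical degree sequences are about
$n^{3/2}$ steps apart. It is enough for a concentration inequality in about
$n^2$ variables, which gives fluctuations of about $n^{-1/2}$. Second, this
accuracy can be reached by shuffling and double counting alone, with no
recurrence to solve.

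\subsection{Asymptotic notation}\label{s:asymptotic}

Limits are taken as $n\to\infty$. We fix $b\in(0,\frac12)$, and then fix
$\eps>0$ sufficiently small in terms of~$b$. All estimates are uniform,
given $b$, $\eps$ and the constants implicit in the hypotheses.

As in~\cite{MS}, $\oo(1)$ denotes a quantity that is $O(e^{-n^c})$ for some
constant $c>0$. An event of probability $1-\oo(1)$ is \emph{very likely}.
An intersection of polynomially many very likely events is very likely.
Restricting a polynomially bounded variable to a very likely event changes
its expectation by~$\oo(1)$. We use both facts without comment.

We write $\Os(g)$ for a quantity of absolute value at most $n^{C\eps}g$ for
large~$n$, where $C$ is an absolute constant. In particular, $C$ does not
depend on~$\eps$, so $C\eps$ can be made as small as we wish.

\subsection{Graph models}\label{s:graphmodels}

We use the same symbols in both cases; in~\cite{MS} the digraph versions
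are marked by arrows.

\begin{enumerate}
\item $\G_p$ is the distribution of $(\Svec,\Tvec)$ when the allowed cells
 contain ones independently with probability~$p$.
\item $\G_k$ is the distribution of $(\Svec,\Tvec)$ when the ones occupy a
 uniformly random set of $k$ allowed cells.
\item $\G_\tvec$ is the distribution of $\Svec$ for a uniformly random
 matrix with column sums~$\tvec$. The columns of this matrix are independent.
\end{enumerate}

Conditioning $\G_p$ on $K=k$ gives $\G_k$, and conditioning further on
$\Tvec=\tvec$ gives~$\G_\tvec$.

\subsection{Binomial models}\label{s:binomialmodels}

\begin{enumerate}
\item $\B_p$ is the distribution of independent variables
 $S_i\sim\Bin(n',p)$ and $T_v\sim\Bin(m',p)$, conditioned on
 $\sum_i S_i=\sum_v T_v$. The common sum is again called~$K$.
\item $\B_k$ is $\B_p$ conditioned on $K=k$. For $\svec,\tvec$ with sum $k$,
 \[
   \Prob_{\B_k}(\stevent)=\binom Nk^{\!-2}
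      \prod_{i=1}^m\binom{n'}{s_i}\prod_{v=1}^n\binom{m'}{t_v},
 \]
 whatever the value of $p$. Thus $\Svec$ and $\Tvec$ are independent, and
 each has the same distribution as in~$\G_k$.
\item $\B_\tvec$ is the distribution of $\Svec$ in $\B_k$, or equivalently
 in $\G_k$, where $k=\sum_v t_v$.
\item $\V_p$ is the mixture of the distributions $\B_{p'}$ in which $p'$ is
 normal with mean $p$ and variance $pq/(2mn)$, conditioned on $0<p'<1$.
\end{enumerate}

\subsection{The main theorems}\label{s:main}

Call $(m,n,x)$ \emph{$\eps$-admissible} if
\[
   n^{1-\eps}\le m\le n^{1+\eps}
   \quad\text{and}\quad x(1-x)=\Omega(n^{-\eps}).
\]
A vector $\tvec$ of column sums with total $k$ is \emph{$\eps$-regular} if
$t_v-k/n=O(n^{1/2+\eps})$ uniformly in~$v$. Two distributions $\D,\D'$ on
the same finite set are \emph{close} if there is an event $A$, very likely
in both, such that
\[
   \Prob_\D(\omega)=\bigl(1+O(n^{-b})\bigr)\Prob_{\D'}(\omega)
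   \quad\text{uniformly for }\omega\in A.
\]

\begin{thm}\label{twosides}
Fix $b\in(0,\frac12)$. For every sufficiently small constant $\eps>0$, the
following holds in both the bipartite and digraph cases. Suppose that either
\begin{enumerate}\itemsep=0pt
 \item[(a)] $(m,n,p)$ is $\eps$-admissible and $(\D,\D')=(\G_p,\V_p)$, or
 \item[(b)] $(m,n,k/mn)$ is $\eps$-admissible and $(\D,\D')=(\G_k,\B_k)$.
\end{enumerate}
Then $\D$ and $\D'$ are close. Furthermore, every event $E$ and real random
variable $X$ satisfy
\begin{align}
 \Prob_\D(E)&=\bigl(1+O(n^{-b})\bigr)\Prob_{\D'}(E)+\oo(1),\label{eprob}\\
 \E_\D(X)&=\E_{\D'}(X)+O(n^{-b})\E_{\D'}(\abs X)+\oo(1)\max\abs X,
     \label{emean}\\
 \Var_\D(X)&=\bigl(1+O(n^{-b})\bigr)\Var_{\D'}(X)+\oo(1)\max X^2.\label{evar}
\end{align}
\end{thm}

\begin{cor}\label{vanishing}
Let $(m,n,p)$ be as in Theorem~\ref{twosides}(a), and let $\D,\D'$ be
$\G_p,\B_p$ in either order. If $\Prob_{\D'}(E)\to0$, then
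\[
  \Prob_\D(E)=\oo(1)+o(1)\sqrt{\Prob_{\D'}(E)}.
\]
In particular, the two distributions are contiguous.
\end{cor}

\begin{thm}\label{oneside}
Fix $b\in(0,\frac12)$. For every sufficiently small constant $\eps>0$, the
following holds in both the bipartite and digraph cases. If\/ $\tvec$ is
$\eps$-regular with total $k$, and $(m,n,k/mn)$ is $\eps$-admissible, then
$\D=\G_\tvec$ and $\D'=\B_\tvec$ are close and satisfy
\eqref{eprob}--\eqref{evar}.
\end{thm}

These statements contain Theorem~1, Corollary~2 and Theorem~3 of~\cite{MS},
whose exceptional event is the complement of our~$A$. In place of
admissibility, that paper assumes $m=o(n^{1+\eps})$, $n=o(m^{1+\eps})$ and
\[
  \frac{(1-2x)^2}{4x(1-x)}\Bigl(1+\frac{5m}{6n}+\frac{5n}{6m}\Bigr)<a\log n,
\]
where $a>0$ and $a+b<\frac12$. The displayed inequality gives
$4x(1-x)>1/(1+a\log n)$, so these assumptions imply $\eps$-admissibility.
We do not need any relation between $a$ and~$b$.

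Section~\ref{s:lemmas} collects routine facts. The central estimate is
Theorem~\ref{lipschitz} in Section~\ref{s:properties}, and the results above
are deduced from it in Section~\ref{s:proofs}.

\section{Some standard lemmas}\label{s:lemmas}

\begin{lemma}\label{concentration}
Let $Z$ be a uniformly random $k$-subset of a finite set, and let $z>0$.
\begin{itemize}
\item[(a)] Let $H$ be either a sum of $r$ independent $\{0,1\}$-valued
 variables, or the size of the intersection of $Z$ with a fixed $r$-subset.
 Then $\Prob(\abs{H-\E H}\ge z)\le2e^{-2z^2/r}$.
\item[(b)] If $\phi(Z)$ changes by at most $c$ whenever one element of $Z$
 is replaced by another, then
 $\Prob(\abs{\phi(Z)-\E\phi(Z)}\ge z)\le2e^{-z^2/(2kc^2)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Hoeffding's inequality~\cite{Hoeffding}, for independent
variables and for a sample of size $r$ without replacement. (The size of
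the intersection has the same distribution if the $k$-set is fixed and the
$r$-set is random.) For~(b), reveal the elements of $Z$ in random order.
Transposing two candidates for the next element matches up their possible
completions, and matched sets differ by at most one replacement. So the
Doob martingale of $\phi(Z)$ has $k$ increments, each at most $c$ in
absolute value, and Azuma's inequality~\cite{Azuma} gives the bound.
\end{proof}

\begin{lemma}\label{moments}
Close distributions satisfy \eqref{eprob}--\eqref{evar}.
\end{lemma}
\begin{proof}
Summing separately over $A$ and its complement gives~\eqref{emean}, of
which \eqref{eprob} is a special case. The event $A\times A$ shows that
$\D\times\D$ and $\D'\times\D'$ are also close. Applying \eqref{emean} to
them and to $\frac12(X(\omega)-X(\omega'))^2$ gives~\eqref{evar}.
\end{proof}

The last lemma of this section is a one-dimensional calculation for the
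number of edges. Put $\sigma=\sqrt{pqN}$ and $x=x(k)=(k-pN)/\sigma$. Call
$k$ \emph{central} if $\abs x\le n^\eps$, and write $\simeq$ for equality up
to a factor $1+O(n^{-1/2})$.

\begin{lemma}\label{edges}
Let $(m,n,p)$ be $\eps$-admissible. Then $K$ is very likely to be central
in each of $\G_p$, $\B_p$ and $\V_p$. For central $k$,
\[
 \Prob_{\G_p}(K=k)\simeq\Prob_{\V_p}(K=k)\simeq
    \frac{e^{-x^2/2}}{\sigma\sqrt{2\pi}},
 \qquad
 \Prob_{\B_p}(K=k)\simeq\frac{e^{-x^2}}{\sigma\sqrt\pi}.
\]
\end{lemma}
\begin{proof}
Write $p'=p+y\sigma/N$, and let $\beta_y$ be the probability mass function
of $\Bin(N,p')$. Then $K$ has mass function $\beta_0$ in $\G_p$, while
\begin{equation}\label{KinB}
  \Prob_{\B_{p'}}(K=k)=\frac{\beta_y(k)^2}{\sum_{k'}\beta_y(k')^2}
    \le(N+1)\beta_y(k)
\end{equation}
by the Cauchy--Schwarz inequality. Lemma~\ref{concentration}(a) gives
\begin{equation}\label{Ktail}
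  \sum_{k:\,\abs{x-y}\ge n^\eps/2}\beta_y(k)
    \le2e^{-pqn^{2\eps}/2}=\oo(1).
\end{equation}
In $\V_p$, the variable $y$ is normal with mean $0$ and variance
$N/(2mn)\in[\frac12-\frac1{2n},\frac12]$, conditioned on an interval that
contains $[-n^\eps,n^\eps]$. Hence $\Prob(\abs y>u)=O(e^{-u^2})$, and the
density of $y$ is $\simeq\pi^{-1/2}e^{-y^2}$ for $\abs y\le n^\eps$. In
particular $\abs y\le n^\eps/2$ is very likely, so \eqref{KinB}
and~\eqref{Ktail} prove the first claim.

Now let $\abs y\le n^\eps$. We have $1/\sigma=\Os(n^{-1})$ and
$p'(1-p')N=\sigma^2(1+\Os(n^{-1}))$. Stirling's formula therefore gives
$\beta_y(k)\simeq e^{-(x-y)^2/2}/(\sigma\sqrt{2\pi})$ for
$\abs x\le2n^\eps$. Comparing a sum with an integral in this range, and
using \eqref{Ktail} outside it, we get
$\sum_{k'}\beta_y(k')^2\simeq1/(2\sigma\sqrt\pi)$. So for central $k$,
\[
   \Prob_{\B_{p'}}(K=k)\simeq e^{-(x-y)^2}/(\sigma\sqrt\pi).
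\]
Taking $y=0$ settles $\G_p$ and $\B_p$. Averaging over $y$ gives
\[
  \Prob_{\V_p}(K=k)=\frac{1+O(n^{-1/2})}{\pi\sigma}
    \int_{-\infty}^\infty e^{-y^2-(x-y)^2}\,dy+O(e^{-n^{2\eps}}).
\]
The integral equals $\sqrt{\pi/2}\,e^{-x^2/2}$, and the last term is
negligible because $x^2\le n^{2\eps}$.
\end{proof}

\section{Properties of nearly regular degree sequences}\label{s:properties}

Throughout this section $\lambda=k/mn$, and $(m,n,\lambda)$ is
$\eps$-admissible. Thus $m/n$, $n/m$ and $1/(\lambda(1-\lambda))$ are
all~$\Os(1)$. Put $h=n^{1/2+2\eps}$ and
\begin{align*}
 \Sbox&=\bigl\{\svec\in\mathbb Z^m:\textstyle\sum_i s_i=k
      \text{ and }\abs{s_i-\lambda n}\le h\text{ for all }i\bigr\},\\
 \Tbox&=\bigl\{\tvec\in\mathbb Z^n:\textstyle\sum_v t_v=k
      \text{ and }\abs{t_v-\lambda m}\le h\text{ for all }v\bigr\}.
\end{align*}
For large $n$, these vectors satisfy $0<s_i<n'$ and $0<t_v<m'$.

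\begin{lemma}\label{regularity}
The event $\Tvec\in\Tbox$ is very likely in $\G_k$. For $\tvec\in\Tbox$, the
event $\Svec\in\Sbox$ is very likely in both $\G_\tvec$ and~$\B_\tvec$.
\end{lemma}
\begin{proof}
In $\G_k$, the variables $S_i$ and $T_v$ count the ones in fixed sets of
$n'$ and $m'$ cells, and have means $\lambda n$ and $\lambda m$. In
$\G_\tvec$, the variable $S_i$ is a sum of $n'$ independent indicators. Its
mean is $\lambda n$ in the bipartite case, and
$(k-t_i)/(n-1)=\lambda n+O(1)$ in the digraph case. Apply
Lemma~\ref{concentration}(a) to each of these variables.
\end{proof}

Fix $\tvec\in\Tbox$. Let $\svec\in\Sbox$ have $G(\svec,\tvec)>0$, and let
$M$ be a uniformly random matrix with row sums $\svec$ and column
sums~$\tvec$. Given distinct rows $i,j$, call column $v$ \emph{free} if the
cells $(i,v)$ and $(j,v)$ are both allowed and exactly one of them contains
a one. Let $F_{ij}$ be the set of free columns, and let $D_{ij}$ count those
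whose one is in row~$i$. Then $\abs{F_{ij}}=D_{ij}+D_{ji}$ and
\begin{equation}\label{Ddiff}
   D_{ij}-D_{ji}=s_i-s_j+\eta_{ij}=O(h),
\end{equation}
where $\eta_{ij}=0$ in the bipartite case and $\eta_{ij}=M_{ji}-M_{ij}$ in
the digraph case.

\begin{lemma}\label{shuffle}
Let $W$ be a set of columns determined by the rows of $M$ other than $i$
and $j$, and let $Y=\sum_{v\in W\cap F_{ij}}(M_{iv}-M_{jv})$. Then very
likely $Y=O(h)$. Also, reading $0/0$ as $0$,
\begin{equation}\label{EY}
  \E Y=\E\biggl((D_{ij}-D_{ji})\,
      \frac{\abs{W\cap F_{ij}}}{\abs{F_{ij}}}\biggr).
\end{equation}
\end{lemma}
\begin{proof}
Condition on the other rows. The column sums then determine $F_{ij}$ and
all entries outside the free columns, after which the row sums determine
$D_{ij}$ and $D_{ji}$. Each choice of $D_{ij}$ free columns for row $i$
completes the matrix in exactly one way, so this choice is uniformly
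random. We have $Y=2H-\abs{W\cap F_{ij}}$, where $H$ counts the chosen
columns in~$W$. Hence the conditional mean of $Y$ is the quantity in large
parentheses in~\eqref{EY}, which is $O(h)$ by~\eqref{Ddiff}. By
Lemma~\ref{concentration}(a), $Y$ is very likely to be within $h$ of that mean.
\end{proof}

Lemma~\ref{shuffle} compares a statistic of one row with the same statistic
of another. For the statistics we need, the average over all rows is known
from the column sums, so such comparisons determine the individual values.

\begin{lemma}\label{codegrees}
For distinct rows $i,j$ and every allowed cell $(i,v)$,
\begin{itemize}\itemsep=0pt
 \item[(a)] very likely $D_{ij}=\lambda(1-\lambda)n+\Os(n^{1/2})$;
 \item[(b)] $\E D_{ij}=s_i(n-s_j)/n+\Os(1)$;
 \item[(c)] $\E M_{iv}=\lambda+\Os(n^{-1/2})$.
\end{itemize}
\end{lemma}
\begin{proof}
For a set $R$ of $r\in\{2,3\}$ rows, let $C_R$ count the columns having a
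one in every row of~$R$. We abbreviate $C_{\{i,j\}}$ to $C_{ij}$, and
similarly for triples. Note that $D_{ij}=s_i-C_{ij}+O(1)$. By double
counting, the average of $C_R$ over all $r$-sets is
\begin{equation}\label{average}
  \binom mr^{\!-1}\sum_{v=1}^n\binom{t_v}r=\lambda^rn+\Os(n^{1/2}).
\end{equation}

Let $Q$ be a set of $r-1$ rows other than $i,j$, and apply
Lemma~\ref{shuffle} to the set $W$ of columns having a one in every row
of~$Q$. It shows that $C_{Q\cup\{i\}}-C_{Q\cup\{j\}}=Y+O(1)$ is very likely
to be $O(h)$, simultaneously for all choices of $Q,i,j$. Any two $r$-sets
are linked by at most three such exchanges. So, very likely, every $C_R$ is
within $O(h)$ of the average~\eqref{average}, and therefore
\begin{equation}\label{CR}
  C_R=\lambda^{\abs R}n+\Os(n^{1/2})\quad\text{whenever }\abs R\in\{2,3\}.
\end{equation}
This proves~(a).

For (b), take a third row $l$ and let $W=\{v:M_{lv}=1\}$. By (a)
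and~\eqref{CR}, very likely
\[
  \frac{\abs{W\cap F_{ij}}}{\abs{F_{ij}}}
   =\frac{C_{il}+C_{jl}-2C_{ijl}+O(1)}{D_{ij}+D_{ji}}
   =\lambda+\Os(n^{-1/2}).
\]
Now \eqref{Ddiff} and \eqref{EY} give
\[
   \E C_{il}-\E C_{jl}=\E Y+O(1)=\lambda(s_i-s_j)+\Os(1).
\]
Consequently the numbers $\E C_{ij}-\lambda(s_i+s_j)$, taken over all pairs
of rows, differ from each other by $\Os(1)$. Since
$\sum_vt_v^2=\lambda^2m^2n+\sum_v(t_v-\lambda m)^2=\lambda^2m^2n+O(nh^2)$,
their average is
\[
  \frac{\sum_v t_v(t_v-1)}{m(m-1)}-2\lambda^2n=-\lambda^2n+\Os(1).
\]
Using $(s_i-\lambda n)(s_j-\lambda n)=\Os(n)$, we conclude that
\[
  \E C_{ij}=\lambda(s_i+s_j)-\lambda^2n+\Os(1)=s_is_j/n+\Os(1),
\]
which proves~(b).

For (c), let $(j,v)$ be another allowed cell and take $W=\{v\}$, so that
$Y=M_{iv}-M_{jv}$. By (a), \eqref{Ddiff} and \eqref{EY}, we have
$\E M_{iv}-\E M_{jv}=\Os(n^{-1/2})$. The average of $\E M_{jv}$ over the
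allowed cells of column $v$ is $t_v/m'=\lambda+\Os(n^{-1/2})$, and (c) follows.
\end{proof}

We can now compare the two models. For $\svec\in\Sbox$, define
\[
  L(\svec)=\frac{\Prob_{\G_\tvec}(\Svec=\svec)}{\Prob_{\B_\tvec}(\Svec=\svec)}.
\]
As a function of $\svec$, this is proportional to
$G(\svec,\tvec)\big/\prod_i\binom{n'}{s_i}$.

\begin{thm}\label{lipschitz}
Let $\tvec\in\Tbox$. Then $L$ is positive on $\Sbox$, and there is a
positive $\delta=\Os(n^{-3/2})$ such that
\[
  \abs{\log L(\svec)-\log L(\svec')}\le\delta\,\norm{\svec-\svec'}
  \quad\text{for all }\svec,\svec'\in\Sbox.
\]
\end{thm}
\begin{proof}
A \emph{step} lowers one coordinate $s_i$ by 1 and raises another
coordinate $s_j$ by~1. Any $\svec,\svec'\in\Sbox$ are joined within $\Sbox$
by $\frac12\norm{\svec-\svec'}$ steps: always lower a coordinate that is too
large and raise one that is too small. Also, $L$ is positive somewhere on
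$\Sbox$ by Lemma~\ref{regularity}. Since steps are reversible, it suffices
to prove that
\begin{equation}\label{onestep}
   L(\svec')\ge\bigl(1-\Os(n^{-3/2})\bigr)L(\svec)
\end{equation}
whenever $L(\svec)>0$ and $\svec'\in\Sbox$ is one step from~$\svec$.

Let the step lower $s_i$ and raise $s_j$, and let $M$ be as above. In any of
the $D_{ij}(M)$ free columns whose one is in row $i$, we can move that one
to row~$j$. The result is a matrix $M'$ with line sums $(\svec',\tvec)$ and
$D_{ji}(M')=D_{ji}(M)+1$. Every matrix $M'$ with these line sums arises from
exactly $D_{ji}(M')$ moves. If each move is given weight $1/D_{ji}(M')$,
then each $M'$ receives total weight 0 or~1. Writing $Z=D_{ji}(M)+1$ and
using~\eqref{Ddiff}, we obtain
\begin{equation}\label{Gratio}
  \frac{G(\svec',\tvec)}{G(\svec,\tvec)}\ge\E\frac{D_{ij}}Z
   =1+(s_i-s_j-1)\E\frac1Z+\E\frac{\eta_{ij}}Z.
\end{equation}
The corresponding ratio in the binomial model is exactly
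\begin{equation}\label{Bratio}
  \frac{\Prob_{\B_\tvec}(\Svec=\svec')}{\Prob_{\B_\tvec}(\Svec=\svec)}
  =\frac{s_i(n'-s_j)}{(s_j+1)(n'-s_i+1)}
  =1+\frac{s_i-s_j-1}z,
\end{equation}
where
\[
  z=\frac{(s_j+1)(n'-s_i+1)}{n'+1}=\frac{s_j(n-s_i)}n+O(1)
   =\lambda(1-\lambda)n+\Os(n^{1/2}).
\]

By Lemma~\ref{codegrees}(a,b), we have $\E(Z-z)=\Os(1)$, and very likely
$Z-z=\Os(n^{1/2})$. Also $Z\ge1$ always. Taking expectations in the identity
\[
   \frac1Z=\frac1z-\frac{Z-z}{z^2}+\frac{(Z-z)^2}{z^2Z}
\]
therefore gives $\E(1/Z)=1/z+\Os(n^{-2})$. Next, $\abs{\eta_{ij}}\le1$,
and very likely $1/Z=1/z+\Os(n^{-3/2})$. Since
$\E\eta_{ij}=\Os(n^{-1/2})$ by Lemma~\ref{codegrees}(c), it follows that
$\E(\eta_{ij}/Z)=\Os(n^{-3/2})$.

As $s_i-s_j-1=\Os(n^{1/2})$, the right sides of \eqref{Gratio}
and~\eqref{Bratio} are both $1+o(1)$ and differ by $\Os(n^{-3/2})$. This
proves~\eqref{onestep}.
\end{proof}

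\section{Proofs of the main theorems}\label{s:proofs}

By Lemma~\ref{moments}, only closeness remains to be proved in
Theorems~\ref{twosides} and~\ref{oneside}. We start with prescribed column
sums and reach the other models by mixing.

\begin{proof}[Proof of Theorem~\ref{oneside}]
We prove closeness uniformly for all $\tvec\in\Tbox$, which covers the
$\eps$-regular vectors when $n$ is large. For $\wvec\in\mathbb Z^m$, put
\[
  f(\wvec)=\min_{\svec\in\Sbox}\,
     \bigl(\log L(\svec)+\delta\,\norm{\wvec-\svec}\bigr).
\]
This function is $\delta$-Lipschitz for the norm $\norm{\,\cdot\,}$, and it
equals $\log L$ on $\Sbox$ by Theorem~\ref{lipschitz}. Define
\[
  \mu=\E_{\B_\tvec}f(\Svec),\qquad
  A_\tvec=\bigl\{\svec\in\Sbox:\abs{\log L(\svec)-\mu}\le n^{-b}\bigr\}.
\]
In $\B_\tvec$, the vector $\Svec$ lists the row sums of a uniformly random
set of $k$ allowed cells. Replacing one cell changes $f(\Svec)$ by at
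most~$2\delta$. Since $k\delta^2=\Os(n^{-1})$,
Lemma~\ref{concentration}(b) gives, for small enough~$\eps$,
\begin{equation}\label{Btail}
  \Prob_{\B_\tvec}(\Sbox\setminus A_\tvec)
   \le2\exp\Bigl(-\frac{n^{-2b}}{8k\delta^2}\Bigr)
   \le2\exp(-n^{1/2-b}).
\end{equation}
By Lemma~\ref{regularity}, $A_\tvec$ is therefore very likely in
$\B_\tvec$. Summing over $A_\tvec$, we find that
\begin{equation}\label{normalise}
  \Prob_{\G_\tvec}(A_\tvec)=e^{\mu+O(n^{-b})}\Prob_{\B_\tvec}(A_\tvec)
    =e^{\mu+O(n^{-b})}.
\end{equation}

In particular, $\mu\le1$ for large $n$, so $\log L\le2$ on the nonempty
set~$A_\tvec$. Any two points of $\Sbox$ are at distance at most $2mh$, so
$\log L\le2+2mh\delta=\Os(1)$ throughout~$\Sbox$. Combining this
with~\eqref{Btail} gives, again for small enough~$\eps$,
\[
  \Prob_{\G_\tvec}(\Sbox\setminus A_\tvec)
    \le2\exp\bigl(\Os(1)-n^{1/2-b}\bigr)=\oo(1).
\]
By Lemma~\ref{regularity}, $A_\tvec$ is very likely in $\G_\tvec$ as well.
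Now \eqref{normalise} forces $\mu=O(n^{-b})$. Hence $L=1+O(n^{-b})$ on
$A_\tvec$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twosides}]
The vector $\Tvec$ has the same distribution in $\G_k$ and $\B_k$, and it is
very likely to lie in $\Tbox$ by Lemma~\ref{regularity}. Given
$\Tvec=\tvec$, the distribution of $\Svec$ is $\G_\tvec$ in the first model
and $\B_\tvec$ in the second. By the preceding proof, the event
\[
   A_k=\{(\svec,\tvec):\tvec\in\Tbox,\ \svec\in A_\tvec\}
\]
shows that $\G_k$ and $\B_k$ are close. This is~(b).

Likewise, $\G_p$ and $\V_p$ become $\G_k$ and $\B_k$ when conditioned on
$K=k$. For central $k$ we have $k/mn=p+\Os(n^{-1})$, so part (b) applies
uniformly to these~$k$. By Lemma~\ref{edges}, $K$ is very likely to be
central in both models, and its two probabilities at each central value
agree up to a factor $1+O(n^{-1/2})$. The event
$A=\bigcup_{k\text{ central}}A_k$ therefore proves~(a).
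\end{proof}

\begin{proof}[Proof of Corollary~\ref{vanishing}]
Conditioning $\B_p$ on $K=k$ also gives $\B_k$. So Lemma~\ref{edges} shows
that the event $A$ just defined is very likely in $\B_p$, and that
\[
  \Prob_{\G_p}(\omega)
   =\bigl(2^{-1/2}+o(1)\bigr)e^{x(k)^2/2}\Prob_{\B_p}(\omega)
  \quad\text{for $\omega\in A_k$ and $k$ central}.
\]
Hence $\Prob_{\B_p}(E)\le\oo(1)+O(\Prob_{\G_p}(E))$, which proves one
direction.

For the other, let $\theta=\Prob_{\B_p}(E)\to0$. We may assume $\theta>0$,
since otherwise $\Prob_{\G_p}(E\cap A)=0$. For $u\ge1$, split $E\cap A$
according to whether $\abs{x(K)}\le u$. Use the last display on the first
part, and sum the estimate of Lemma~\ref{edges} over central $k$ with
$\abs{x(k)}>u$ on the second. This gives
\[
  \Prob_{\G_p}(E)\le\oo(1)+O\bigl(e^{u^2/2}\theta+e^{-u^2/2}/u\bigr).
\]
With $u^2=\log(1/\theta)-\frac12\log\log(1/\theta)$, the last term is
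$O\bigl(\sqrt\theta\,(\log(1/\theta))^{-1/4}\bigr)=o(\sqrt\theta\,)$.
\end{proof}

\section{Concluding remarks}

The formulas of~\cite{CGM,GM} evaluate $L(\svec)$ asymptotically at every
nearly regular degree sequence in their range, including atypical sequences
where it is not close to~1. We have not reproved those formulas. At such
sequences our argument gives only $\log L(\svec)=\Os(1)$. The theorems
of~\cite{MS} allow these sequences to be discarded, which is why a bound on
the increments of $\log L$ can take the place of an evaluation.

We have made no attempt to optimise $\eps$. For much lower densities, the
results of Liebenau and Wormald~\cite{LW2} are available.

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{Azuma}
K.~Azuma, Weighted sums of certain dependent random variables,
\emph{T\^ohoku Math. J.} \textbf{19} (1967) 357--367.

\bibitem{BH}
A.~Barvinok and J.\,A.~Hartigan, The number of graphs and a random graph
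with a given degree sequence, \emph{Random Structures Algorithms}
\textbf{42} (2013) 301--348.

\bibitem{BR}
D.~Burstein and J.~Rubin, Degree switching and partitioning for enumerating
graphs to arbitrary orders of accuracy, arXiv:1511.03738.

\bibitem{CGM}
E.\,R.~Canfield, C.~Greenhill and B.\,D.~McKay, Asymptotic enumeration of
dense 0-1 matrices with specified line sums,
\emph{J. Combin. Theory Ser.~A} \textbf{115} (2008) 32--66.

\bibitem{Combes}
R.~Combes, An extension of McDiarmid's inequality, arXiv:1511.05240.

\bibitem{Cook1}
N.\,A.~Cook, On the singularity of adjacency matrices for random regular
digraphs, \emph{Probab. Theory Related Fields} \textbf{167} (2017) 143--200.

\bibitem{Cook2}
N.\,A.~Cook, Discrepancy properties for random regular digraphs,
\emph{Random Structures Algorithms} \textbf{50} (2017) 23--58.

\bibitem{GM}
C.~Greenhill and B.\,D.~McKay, Random dense bipartite graphs and directed
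graphs with specified degrees, \emph{Random Structures Algorithms}
\textbf{35} (2009) 222--249.

\bibitem{Hoeffding}
W.~Hoeffding, Probability inequalities for sums of bounded random variables,
\emph{J. Amer. Statist. Assoc.} \textbf{58} (1963) 13--30.

\bibitem{canon}
M.~Isaev, T.~Makai, B.\,D.~McKay, P.~Pra{\l}at, J.~Tan and M.~Zhukovskii,
Canonical labelling of random regular graphs, arXiv:2602.17567.

\bibitem{IM}
M.~Isaev and B.\,D.~McKay, Complex martingales and asymptotic enumeration,
\emph{Random Structures Algorithms} \textbf{52} (2018) 617--661.

\bibitem{LW1}
A.~Liebenau and N.~Wormald, Asymptotic enumeration of graphs by degree
sequence, and the degree sequence of a random graph,
\emph{J. Eur. Math. Soc.} \textbf{26} (2024) 1--40.

\bibitem{LW2}
A.~Liebenau and N.~Wormald, Asymptotic enumeration of digraphs and bipartite
graphs by degree sequence, \emph{Random Structures Algorithms}
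\textbf{62} (2023) 259--286.

\bibitem{LLTTY}
A.\,E.~Litvak, A.~Lytova, K.~Tikhomirov, N.~Tomczak-Jaegermann and
P.~Youssef, Adjacency matrices of random digraphs: singularity and
anti-concentration, \emph{J. Math. Anal. Appl.} \textbf{445} (2017)
1447--1491.

\bibitem{MS}
B.\,D.~McKay and F.~Skerman, Degree sequences of random digraphs and
bipartite graphs, \emph{J. Comb.} \textbf{7} (2016) 21--49.
Theorem numbers refer to the arXiv version.

\bibitem{MW}
B.\,D.~McKay and N.\,C.~Wormald, The degree sequence of a random graph.
I.~The models, \emph{Random Structures Algorithms} \textbf{11} (1997) 97--117.

\bibitem{McShane}
E.\,J.~McShane, Extension of range of functions,
\emph{Bull. Amer. Math. Soc.} \textbf{40} (1934) 837--842.

\bibitem{Verhelst}
N.\,D.~Verhelst, An efficient MCMC algorithm to sample binary matrices with
fixed marginals, \emph{Psychometrika} \textbf{73} (2008) 705--728.

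\end{thebibliography}

\end{document}
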